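\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DV}{\mathcal{DV}}
\newcommand{\DP}{\mathcal{DP}}
\newcommand{\dpmap}{\textsc{dp}}
\newcommand{\east}{\mathsf{E}}
\newcommand{\south}{\mathsf{S}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\defc}{defc}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\leg}{leg}
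\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\slack}{slack}
\numberwithin{equation}{section}

\begin{document}

\title[Chain Decompositions for Every Deficit]{Chain Decompositions of $q,t$-Catalan Numbers for Every Deficit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A19, 05A17, 05E05}
\keywords{$q,t$-Catalan numbers, dinv statistic, joint symmetry, integer partitions, chain decompositions}

\begin{abstract}
Lee, Li, and Loehr conjectured that the integer partitions of deficit $k$ can be arranged in infinite chains, indexed by the partitions of $k$, that pair off so as to display the symmetry of the $q,t$-Catalan numbers in all orders at once. Complete families of such chains were known for $k\leq 11$. We construct them for every $k$. Our chains are closed under the successor map $\nu$ and end in the prescribed tails, so they also prove the global chain decomposition conjecture of Han, Lee, Li, and Loehr. The main new tool is a $\nu$-invariant statistic called \emph{slack}. It turns the partitions of deficit $k$ into the edges of a balanced directed graph with a mirror symmetry, and the chains are paths in this graph. The construction is elementary and does not use Macdonald polynomials.
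\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Background on Joint Symmetry.}

Garsia and Haiman~\cite{GH} defined the $q,t$-Catalan numbers by a formula that is visibly symmetric in $q$ and $t$. By a theorem of Garsia and Haglund~\cite{GHag}, the same polynomials count Dyck paths by the statistics area and dinv. In this description the symmetry is hidden.

Lee, Li, and Loehr~\cite{LLL} proposed a structural explanation that treats all orders $n$ together. They viewed Dyck paths as integer partitions and sorted these by a statistic called deficit. They conjectured that the partitions of deficit $k$ fall into infinite chains, independent of $n$, that are pairwise opposite inside every staircase. They proved this for $k\leq 9$, and they built two infinite families of chains. Han, Lee, Li, and Loehr~\cite{HLLL1} reached $k\leq 11$. In~\cite{HLLL2} the same authors built the chains indexed by ``flagpole partitions,'' assuming that certain chains of smaller deficit are available.

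The symmetry itself now has bijective proofs. Hawkes treated deficit at most $2n-8$ in~\cite{Haw1,Haw2} and the general case in~\cite{Haw3}. Baek, Hwang, La, and Yang~\cite{BHLY} gave another general bijection. These results supply one bijection for each $n$. The chain conjectures ask for more: a single structure on the set of all partitions must induce the bijections for every $n$, and it must respect the successor map $\nu$ defined below. This paper shows that such a structure exists for every deficit.

\subsection{Dyck Partitions and Dyck Vectors.}

We follow the notation of~\cite{LLL}. Numbered references to that paper are to its first arXiv version. Write $\Par(k)$ for the set of partitions of $k$ and $p(k)$ for its size. A partition $\gamma$ has size $|\gamma|$, length $\ell(\gamma)$, conjugate $\gamma'$, and diagram $\dg(\gamma)=\{(i,j):1\leq j\leq\gamma_i\}$. Containment of partitions means containment of diagrams. The cell $(i,j)$ has arm $\gamma_i-j$ and leg $\gamma'_j-i$.

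\begin{definition}
Let $\dinv(\gamma)$ count the cells $c\in\dg(\gamma)$ with $\arm(c)-\leg(c)\in\{0,1\}$. The \emph{deficit} of $\gamma$ is $\defc(\gamma)=|\gamma|-\dinv(\gamma)$, and $\DP_{\ast,k}$ is the set of all partitions of deficit $k$. Let $\DP_n$ be the set of partitions contained in $\Delta_n=(n-1,\ldots,2,1)$, and let $\Delta(\gamma)$ be the least $n$ with $\gamma\in\DP_n$. Put $\area_n(\gamma)=\binom n2-|\gamma|$ and
\[ \Cat_n(q,t)=\sum_{\gamma\in\DP_n}q^{\area_n(\gamma)}t^{\dinv(\gamma)}. \]
Two subsets of $\DP_n$ are \emph{$n$-opposite} if there is a unique bijection between them that interchanges $\area_n$ and $\dinv$.
\end{definition}

For a word $v=(v_1,\ldots,v_n)$ of nonnegative integers, let $\area(v)=\sum v_i$, and let $\dinv(v)$ count the pairs $i<j$ with $v_i-v_j\in\{0,1\}$. The set $\DV_n$ of \emph{Dyck vectors} consists of the words of length $n$ with $v_1=0$ and $v_{i+1}\leq v_i+1$ for all $i<n$. The map
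\[ \dpmap_n(v)=(n-1-v_n,\ n-2-v_{n-1},\ \ldots,\ 1-v_2) \]
is a bijection $\DV_n\to\DP_n$ that carries $(\area,\dinv)$ to $(\area_n,\dinv)$; see \cite[\S1.3]{LLL} and \cite[Lemma 4.4.1]{HHLRU}. The symbol $\underline{c}^m$ stands for $m$ copies of $c$.

\subsection{The Successor Map and Two Families of Partitions.}

\begin{definition}
If $\gamma_1\leq\ell(\gamma)+2$, the \emph{successor} of $\gamma$ is
\[ \nu(\gamma)=(\ell(\gamma)+1,\gamma_1-1,\ldots,\gamma_{\ell(\gamma)}-1). \]
For a nonempty partition $\mu$ having $m_j$ parts equal to $j$, put $\zeta(\mu)=\mu_1+\ell(\mu)$ and
\[ \gamma_\mu=\dpmap_{\zeta(\mu)+1}(0,0,\underline{1}^{m_1},0,\underline{1}^{m_2},\ldots,0,\underline{1}^{m_{\mu_1}}). \]
For the empty partition $\mu$, put $\zeta(\mu)=0$ and let $\gamma_\mu$ be empty. For $\lambda\in\Par(n)$, put
\[ \delta_\lambda=\dpmap_n(\underline{0}^{\lambda_1},\underline{1}^{\lambda_2},\underline{2}^{\lambda_3},\ldots). \]
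\end{definition}

We rely on four known facts, all of which have combinatorial proofs.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item[(1)] The map $\nu$ is injective, preserves deficit, and raises dinv by $1$ \cite[Lemma 2.3]{LLL}, \cite[\S2.3]{HLLL1}.
\item[(2)] The partition $\gamma_\mu$ has deficit $|\mu|$, and $\nu^m(\gamma_\mu)$ is defined for all $m\geq0$ \cite[Lemmas 4.5 and 4.9]{LLL}.
\item[(3)] For $\lambda\in\Par(n)$ we have $\area_n(\delta_\lambda)=\dinv(\delta_{\lambda'})$ \cite[Example 1.12]{LLL}.
\item[(4)] The number of partitions with deficit $k$ and dinv $i$ equals the number of partitions of $k$ with at most $i$ parts \cite[Theorem 3]{LW}, \cite[Lemma 4.7]{LLL}.
\end{enumerate}
\end{proposition}

We call $\{\nu^m(\gamma_\mu):m\geq0\}$ the \emph{tail} of $\mu$.

\subsection{The Main Result.}

\begin{theorem}\label{thm:main}
For every $k\geq0$ there are an involution $\mu\mapsto\mu^*$ on $\Par(k)$ and sets $\C_\mu$, for $\mu\in\Par(k)$, with the following properties.
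\begin{enumerate}
\item[(a)] $\DP_{\ast,k}$ is the disjoint union of the sets $\C_\mu$.
\item[(b)] $\C_\mu=\{C_{\mu,i}:i\geq\ell(\mu^*)\}$, where $\dinv(C_{\mu,i})=i$.
\item[(c)] $\C_\mu$ contains the tail of $\mu$, and it contains $\nu(\gamma)$ whenever $\gamma\in\C_\mu$ and $\nu(\gamma)$ is defined.
\item[(d)] For all $n\geq0$, the sets $\C_\mu\cap\DP_n$ and $\C_{\mu^*}\cap\DP_n$ are $n$-opposite.
\item[(e)] If $\delta_\lambda\in\C_\mu$, then $\delta_{\lambda'}\in\C_{\mu^*}$.
\item[(f)] If $\binom n2\geq\binom{\zeta(\mu)+1}{2}+\binom{\zeta(\mu^*)+1}{2}$, then
\[ \C_\mu\cap\DP_n=\left\{C_{\mu,i}:\ell(\mu^*)\leq i\leq\tbinom n2-k-\ell(\mu)\right\}. \]
\end{enumerate}
\end{theorem}

Parts (a)--(d) are exactly the global chain decomposition conjecture of \cite[\S2.4]{HLLL1}. Parts (a), (b), (d), and (e) prove Conjecture~1.14 of~\cite{LLL}, and hence its equivalent form, Conjecture~1.13. Thus the chain explanation of joint symmetry that underlies \cite[Theorem~1.6]{LLL} holds with no bound on $k$. Explicitly, the rule
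\[ C_{\mu,i}\longmapsto C_{\mu^*,\binom n2-|\mu|-i} \]
defines, for each $n$, an involution of $\DP_n$ that interchanges area and dinv. For $\lambda\in\Par(n)$ it sends $\delta_\lambda$ to $\delta_{\lambda'}$.

The most detailed conjecture in~\cite{LLL} is Conjecture~4.6 (Conjecture~6.9 in the journal version). Theorem~\ref{thm:main} establishes all of it except two clauses about the values of $\Delta$ along a chain. We neither prove nor refute those clauses; Section~\ref{sec:profiles} states them and gives partial results. Also, our chains come from a finite procedure that makes free choices, and we have no closed formula for $\mu^*$.

\subsection{Outline of Paper.}

Section~\ref{sec:slack} inserts intermediate shapes between consecutive staircases and uses them to define slack. Section~\ref{sec:symmetry} gives an elementary proof that the generating function of each intermediate shape is symmetric. Section~\ref{sec:chains} reads this symmetry as a conservation law in a directed graph and proves Theorem~\ref{thm:main}. Section~\ref{sec:profiles} constructs a second, self-opposite decomposition and describes what remains open.

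\section{The Slack Statistic}
\label{sec:slack}

In this section we refine the statistic $\Delta$ by growing the staircases one cell at a time.

\subsection{The Shapes $\tau_N$.}

As in \cite[\S3.1]{LLL}, order the cells $(i,j)\in\Z_{>0}^2$ by $i+j$, breaking ties by $i$. Call them $c_1<c_2<\cdots$, so that the indices are placed as follows:
\[ \begin{array}{ccccc}
1&2&4&7&\cdots\\ 3&5&8\\ 6&9\\ 10
\end{array} \]

\begin{definition}
For $N\geq0$, let $\tau_N$ be the partition with diagram $\{c_1,\ldots,c_N\}$. The \emph{slack} of a partition $\gamma$ is
\[ \slack(\gamma)=\min\{N:\gamma\subseteq\tau_N\}-|\gamma|\geq0. \]
\end{definition}

Note that $\tau_{\binom n2}=\Delta_n$ and that
\begin{equation}\label{eq:fit}
\gamma\subseteq\tau_N\quad\text{iff}\quad\slack(\gamma)\leq N-|\gamma|.
\end{equation}

\begin{example}
The partition $(2,2,2)$ occupies the cells numbered $1,2,3,5,6,9$, so its slack is $9-6=3$. Its successor $(4,1,1,1)$ occupies the cells numbered $1,2,3,4,6,7,10$, and its slack is again $3$.
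\end{example}

The next lemma is a cell-by-cell form of the description of $\Delta(\nu^m(\gamma))$ by ``staircase sequences'' in \cite[\S3.2]{HLLL1}.

\begin{lemma}\label{lem:slack-nu}
If $\nu(\gamma)$ is defined, then $\slack(\nu(\gamma))=\slack(\gamma)$.
\end{lemma}
\begin{proof}
The cell that follows $(i,j)$ in our order is $(i+1,j-1)$ if $j>1$, and it is $(1,i+1)$ if $j=1$. So replacing each cell of $\gamma$ by the next one and adjoining $c_1$ produces the diagram of $\nu(\gamma)$. Both the number of cells and the largest index of a cell (taken to be $0$ for the empty partition) increase by $1$.
\end{proof}

\begin{lemma}\label{lem:initial}
Suppose $v\in\DV_n$ has $v_2=0$ and $v_n>0$, and let $\gamma=\dpmap_n(v)$. Then $\Delta(\gamma)=n$, $\slack(\gamma)=\area(v)$, and $\gamma$ is not in the image of $\nu$.
\end{lemma}
\begin{proof}
Since $\gamma_{n-1}=1$, the partition $\gamma\subseteq\Delta_n$ contains the last cell $(n-1,1)$ of $\Delta_n$. This gives the first two claims. Moreover, $\gamma_1=n-1-v_n<n-1=\ell(\gamma)$, whereas the first part of a successor is never less than its length.
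\end{proof}

Lemma~\ref{lem:initial} applies to $\gamma_\mu$ for nonempty $\mu$. It follows that the partitions $\gamma_\mu$ are distinct, that none of them is in the image of $\nu$, and that
\begin{equation}\label{eq:tail}
\slack(\gamma_\mu)=\ell(\mu),\qquad \dinv(\gamma_\mu)=\tbinom{\zeta(\mu)+1}{2}-|\mu|-\ell(\mu).
\end{equation}
These statements are clear for empty $\mu$. Since $\nu$ is injective, distinct tails are disjoint.

\subsection{Counting by Dinv and Slack.}

For integers $i,j$, and $k\geq0$, define
\[ f_k(i,j)=\#\{\gamma\in\DP_{\ast,k}:\dinv(\gamma)=i,\ \slack(\gamma)\leq j\}. \]
This is $0$ when $i<0$ or $j<0$. Also define
\[ T_N(q,t)=\sum_{\gamma\subseteq\tau_N}q^{N-|\gamma|}t^{\dinv(\gamma)}, \]
so that $T_{\binom n2}=\Cat_n$. By~\eqref{eq:fit}, for $i,j\geq0$ the number $f_k(i,j)$ is the coefficient of $q^jt^i$ in $T_{i+j+k}$.

\begin{theorem}\label{thm:sym}
For all $N\geq0$, $T_N(q,t)=T_N(t,q)$. Equivalently, $f_k(i,j)=f_k(j,i)$ for all $i,j,k$.
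\end{theorem}

This symmetry can be extracted from the shuffle theorem for paths under a line \cite[Corollary 5.5.5]{BHMPS}, by taking a line whose slope is close to $-1$. We prove it directly in the next section, so that Theorem~\ref{thm:main} does not depend on that theory.

\section{Symmetry for the Intermediate Shapes}
\label{sec:symmetry}

In this section we express each $T_N$ through a linear functional $\psi$ on symmetric functions, and we show that $\psi$ obeys a recursion that is symmetric in $q$ and $t$. The material in \S\S\ref{subsec:words}--\ref{subsec:psi} is, in substance, an algebraic version of Hawkes's argument for $\Cat_n$~\cite{Haw3}. The switching of strings, the passage of one word through another, and a symmetric recursion all appear there in bijective form. The additional step needed for general $N$ is in \S\ref{subsec:hooks}.

\subsection{An Algebra of Words.}
\label{subsec:words}

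Consider the $\Z[t^{\pm1}]$-algebra generated by $x_0,x_1,\ldots$ with the relations
\[ x_{i+1}x_i=t\,x_ix_{i+1},\qquad x_ix_j=x_jx_i\quad(|i-j|\geq2). \]
The weakly increasing monomials form a basis. We allow infinite linear combinations of bounded degree, then adjoin a central variable $q^{\pm1}$, and call the result $\A$. It is an algebra over $R=\Z[q^{\pm1},t^{\pm1}]$. Let $a\mapsto a^+$ be the endomorphism that sends each $x_i$ to $x_{i+1}$.

For a word $v$, put $x_v=x_{v_1}\cdots x_{v_n}$. Sorting $x_v$ produces one factor of $t$ for each pair $i<j$ with $v_i=v_j+1$. Hence
\[ \varphi(x_v)=q^{\area(v)}t^{\dinv(v)} \]
defines an $R$-linear map $\varphi:\A\to\Z[t^{\pm1}]((q))$. Infinite sums cause no difficulty, because there are finitely many words of given length and area. We apply all maps coefficientwise to power series in central variables $z$ and $w$.

\begin{lemma}\label{lem:trace}
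If $a,b\in\A$ and $a$ is homogeneous of degree $m$, then
\[ \varphi(a^+b)=q^m\varphi(ba)\qquad\text{and}\qquad \varphi(x_0a^+)=q^m\varphi(a). \]
\end{lemma}
\begin{proof}
We may assume that $a$ and $b$ are words. A letter $r+1$ placed before $b$ forms diagonal inversions with the letters $r$ and $r+1$ of $b$. So does a letter $r$ placed after $b$. Thus $a^+b$ and $ba$ have the same dinv, and their areas differ by $m$. For the second formula, note that an initial $0$ forms no diagonal inversion with a positive letter.
\end{proof}

Call a word \emph{sparse} if $v_{i+1}\geq v_i+2$ for all $i$, and \emph{slow} if $v_{i+1}\leq v_i+1$ for all $i$. Writing $|v|$ for the length of $v$, and including the empty word in each sum, define
\[ E(z)=\sum_{v\text{ sparse}}(-z)^{|v|}x_v,\qquad
H(z)=\sum_{v\text{ slow}}z^{|v|}x_v,\qquad
D(z)=\sum_{v\text{ Dyck}}z^{|v|}x_v. \]
A nonempty word can be cut into a sparse word followed by a slow word either in no way, or in exactly two ways of opposite signs. Therefore $H(z)=E(z)^{-1}$.

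Write $D(z)=\sum D_nz^n$ and $Y(z)=x_0D^+(z)=\sum Y_mz^m$. Then $Y_m$ is the sum of the $x_v$ over the Dyck vectors of length $m+1$ that have only one zero. Cutting a slow word before its first zero gives $H=H^+D$. Cutting a Dyck vector before its second zero gives $D=1+zYD$. So $1-zY=D^{-1}=EH^+$, and we have
\begin{equation}\label{eq:DE}
D(z)=E^+(z)H(z),\qquad E(z)=(1-zY(z))\,E^+(z).
\end{equation}

\subsection{Exchange Relations.}

For a polynomial $F=\sum F_my^m\in R[y]$, let $\langle F\rangle=\sum F_mY_m$. We extend this notation to power series in $z$ and $w$ with coefficients in $R[y]$. For instance, $Y(z)=\langle 1/(1-zy)\rangle$.

\begin{lemma}\label{lem:exchange}
We have $E(z)E(w)=E(w)E(z)$. Moreover, for all $F$,
\begin{equation}\label{eq:exchange}
\langle F\rangle\,E^+(w)=E^+(w)\left\langle F\cdot\frac{1-wy}{1-twy}\right\rangle.
\end{equation}
\end{lemma}
\begin{proof}
Expand $E(z)E(w)$ as a sum over pairs of sparse words, and fix the multiset of all letters used by the pair. Divide this multiset into \emph{strings}, meaning maximal runs of consecutive values. Letters in different strings commute. A string that contains a repeated letter consists of just the two copies of that letter, and it contributes $zw$. The letters of any other string alternate between the two words. Its contribution to the coefficient of the sorted monomial depends on which word receives its smallest letter:
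\[ \begin{array}{c|cc}
\text{length of string}&\text{left word}&\text{right word}\\\hline
2m+1&-z(tzw)^m&-w(tzw)^m\\
2m&t^{m-1}(zw)^m&t^m(zw)^m
\end{array} \]
Each row sum is symmetric in $z$ and $w$, which proves the first claim.

Next let $G=E-E^+$, the part of $E$ coming from sparse words that contain $0$. Compare the three products
\[ G(z)E^+(w),\qquad G(w)E^+(z),\qquad E^+(w)G(z). \]
For a fixed multiset of letters, the strings avoiding $0$ contribute the same factor to all three. By the table, the contributions of the string containing $0$ are proportional to $(z,w,z)$ if its length is odd, and to $(1,1,t)$ if its length is even. Both triples satisfy the linear relation
\[ (z-w)\,E^+(w)G(z)=(z-tw)\,G(z)E^+(w)+(t-1)z\,G(w)E^+(z), \]
so this relation holds. By~\eqref{eq:DE}, $G(z)=-zY(z)E^+(z)$. Substitute this, multiply on the right by $H^+(z)H^+(w)$, and cancel $-z(z-w)$ to get
\[ E^+(w)Y(z)H^+(w)=Y(z)+(1-t)w\,\frac{Y(z)-Y(w)}{z-w}. \]
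The coefficient of $z^m$ reads
\[ E^+(w)Y_mH^+(w)=Y_m+(1-t)\sum_{j\geq1}w^jY_{m+j}
=\left\langle y^m\,\frac{1-twy}{1-wy}\right\rangle. \]
By linearity we may replace $y^m$ by $F\cdot(1-wy)/(1-twy)$, and~\eqref{eq:exchange} follows.
\end{proof}

Taking $F=1/(1-zy)$ and $w=z$ in~\eqref{eq:exchange} gives $Y(z)E^+(z)=E^+(z)Y(tz)$. Combined with~\eqref{eq:DE}, this yields
\begin{equation}\label{eq:HE}
H^+(z)E(z)=1-zY(tz).
\end{equation}

\subsection{A Symmetric Recursion.}
\label{subsec:psi}

Let $\Lambda=R[e_1,e_2,\ldots]$ be the ring of symmetric functions over $R$. As usual, $e_0=1$ and $\sum h_rz^r$ is the inverse of $\sum e_r(-z)^r$. The coefficients of $E$ commute by Lemma~\ref{lem:exchange}. So there is a graded $R$-algebra map $g\mapsto\hat g$ from $\Lambda$ to $\A$ such that
\[ \sum_r\hat e_r(-z)^r=E(z)H(qz),\qquad \sum_r\hat h_rz^r=H(z)E(qz). \]
Every $\hat g$ commutes with the coefficients of $E$ and $H$. Define $\psi(g)=\varphi(\hat g)$.

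\begin{lemma}\label{lem:two-sides}
For $m\geq0$ and $g\in\Lambda$ homogeneous of degree $d$,
\begin{align}
\varphi(Y_m\,\hat g^+)&=q^{m+d}\,\psi(h_mg),\label{eq:left}\\
\varphi(\hat g^+\,Y_m)&=(-t)^{-m}q^d\,\psi(e_{m+1}g).\label{eq:right}
\end{align}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:trace} gives $\varphi(Y_m\hat g^+)=\varphi(x_0(D_m\hat g)^+)=q^{m+d}\varphi(D_m\hat g)$. The same lemma and~\eqref{eq:DE} give
\[ \varphi(D(z)\hat g)=\varphi(E^+(z)H(z)\hat g)=\varphi(H(z)\hat gE(qz))=\sum_m z^m\psi(h_mg). \]
This proves~\eqref{eq:left}. Similarly, by~\eqref{eq:HE},
\begin{align*}
\varphi\big(\hat g^+(1-zY(tz))\big)&=\varphi\big((\hat gH(z))^+E(z)\big)\\
&=q^d\varphi(E(z)\hat gH(qz))=q^d\sum_r(-z)^r\psi(e_rg).
\end{align*}
Comparing coefficients of $z^{m+1}$ proves~\eqref{eq:right}.
\end{proof}

Let $g\mapsto\sum_jg_jy^j$ be the $R$-algebra map $\Lambda\to\Lambda[y]$ that multiplies the series $\sum e_r(-z)^r$ by
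\[ K=\frac{(1-zy)(1-qtzy)}{(1-qzy)(1-tzy)}. \]
If $g$ is homogeneous of degree $d$, then $g_0=g$ and $g_j$ is homogeneous of degree $d-j$.

\begin{proposition}\label{prop:psi}
If $g\in\Lambda$ has coefficients that are symmetric in $q$ and $t$, then $\psi(g)$ is a Laurent polynomial that is symmetric in $q$ and $t$.
\end{proposition}
\begin{proof}
Equation~\eqref{eq:exchange} implies $\langle F\rangle H^+(w)=H^+(w)\langle F\cdot(1-twy)/(1-wy)\rangle$. Using both relations, we find
\[ Y_m\,E^+(z)H^+(qz)=E^+(z)H^+(qz)\,\langle y^mK\rangle. \]
This says that the identity
\[ Y_m\,\hat g^+=\sum_j\widehat{g_j}^{\,+}\,Y_{m+j}\qquad(m\geq0) \]
holds for $g=e_r$. The identity is preserved by $R$-linear combinations and products, so it holds for all $g$. Now let $g$ be homogeneous of degree $d$, apply $\varphi$, and use Lemma~\ref{lem:two-sides}. After dividing by $q^{m+d}$ we obtain
\[ \psi(h_mg)=\sum_{j=0}^d(-qt)^{-m-j}\,\psi(e_{m+j+1}g_j). \]
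Solving for the term $j=0$ gives
\begin{equation}\label{eq:rec}
\psi(e_{m+1}g)=(-qt)^m\psi(h_mg)-\sum_{j=1}^d(-qt)^{-j}\psi(e_{m+j+1}g_j).
\end{equation}
We have $\psi(1)=1$, and every monomial of positive degree in the $e_r$ has the form $e_{m+1}g$. Induct first on the total degree $m+1+d$ and then on $d$. On the right side of~\eqref{eq:rec}, the first term has smaller total degree, and the other terms have smaller $d$. Since $K$ is symmetric in $q$ and $t$, each $g_j$ has symmetric coefficients when $g$ does. This completes the induction.
\end{proof}

\begin{example}
The recursion~\eqref{eq:rec} gives $\psi(e_1)=1$, $\psi(e_2)=-qt$, and $\psi(e_1^2)=q+t-qt$. Hence $\psi(h_2)=q+t=\Cat_2(q,t)$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:sym}.}
\label{subsec:hooks}

Write $N=\binom n2-j$ with $0\leq j<n$. The shape $\tau_N$ is $\Delta_n$ without the cells $(n-1,1),\ldots,(n-j,j)$. So for $v\in\DV_n$, we have $\dpmap_n(v)\subseteq\tau_N$ iff $v_2,\ldots,v_{j+1}$ are all positive. Sorting these vectors by the position of their second zero, we get
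\begin{equation}\label{eq:first-return}
T_N=q^{-j}\sum_{m=j}^{n-1}\varphi(Y_mD_{n-1-m}).
\end{equation}
By~\eqref{eq:DE}, Lemma~\ref{lem:trace}, and~\eqref{eq:exchange},
\begin{align*}
\varphi(Y_mD(w))&=\varphi\big(H^+(w/q)\,Y_m\,E^+(w)\big)\\
&=\varphi\left(H^+(w/q)E^+(w)\left\langle y^m\,\frac{1-wy}{1-twy}\right\rangle\right).
\end{align*}
Here $H^+(w/q)E^+(w)=\sum_r(w/q)^r\hat h_r^+$, and
\[ \frac{1-wy}{1-twy}=1+(1-t^{-1})\sum_{i\geq1}(twy)^i. \]
Apply~\eqref{eq:right} and take the coefficient of $w^{n-1-m}$. With the convention $h_r=0$ for $r<0$, the result is
\begin{multline*}
\varphi(Y_mD_{n-1-m})\\
=(-t)^{-m}\,\psi\Big(e_{m+1}h_{n-1-m}+(1-t^{-1})\sum_{i\geq1}(-1)^ie_{m+1+i}h_{n-1-m-i}\Big).
\end{multline*}
Put $s_m=\sum_{i\geq0}(-1)^ie_{m+1+i}h_{n-1-m-i}$. This is the hook Schur function $s_{(n-m,1^m)}$ for $m<n$, and $s_n=0$. The argument of $\psi$ above is
\[ (s_m+s_{m+1})-(1-t^{-1})s_{m+1}=s_m+t^{-1}s_{m+1}. \]
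Therefore
\[ \varphi(Y_mD_{n-1-m})=(-t)^{-m}\psi(s_m)-(-t)^{-m-1}\psi(s_{m+1}), \]
and the sum~\eqref{eq:first-return} telescopes to
\begin{equation}\label{eq:hook}
T_N(q,t)=(-qt)^{-j}\,\psi(s_j).
\end{equation}
The right side is symmetric by Proposition~\ref{prop:psi}. \qed

\medskip
The link between first returns and hook Schur functions was observed, for the operator $\nabla$, by Haglund, Morse, and Zabrocki \cite[Proposition 5.3]{HMZ}. Formula~\eqref{eq:hook} is its counterpart for $\psi$.

\section{Construction of the Chains}
\label{sec:chains}

In this section we fix $k\geq0$ and prove Theorem~\ref{thm:main}.

\subsection{The Graph $\Gamma_k$.}

\begin{definition}
Let $\Gamma_k$ be the directed multigraph on $\Z_{\geq0}^2$, drawn in Cartesian coordinates, that has two edges for each $\gamma\in\DP_{\ast,k}$. If $\dinv(\gamma)=i$ and $\slack(\gamma)=j$, these are
\begin{align*}
\text{the \emph{east edge} }\east(\gamma)&:(i,j)\to(i+1,j),\\
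\text{the \emph{south edge} }\south(\gamma)&:(j,i+1)\to(j,i).
\end{align*}
The \emph{mirror} $\epsilon\mapsto\bar\epsilon$ is the involution on edges that interchanges $\east(\gamma)$ and $\south(\gamma)$.
\end{definition}

The mirror reflects an edge in the main diagonal and reverses its direction. Each vertex meets finitely many edges, because $|\gamma|=k+\dinv(\gamma)$.

\begin{lemma}\label{lem:balance}
At every vertex of $\Gamma_k$, the number of incoming edges equals the number of outgoing edges.
\end{lemma}
\begin{proof}
Let $b(i,j)=f_k(i,j)-f_k(i,j-1)$ be the number of $\gamma\in\DP_{\ast,k}$ with dinv $i$ and slack $j$. The vertex $(i,j)$ has $b(i-1,j)+b(j,i)$ incoming edges and $b(i,j)+b(j-1,i)$ outgoing edges. Now
\[ b(i,j)-b(i-1,j)=f_k(i,j)-f_k(i,j-1)-f_k(i-1,j)+f_k(i-1,j-1). \]
By Theorem~\ref{thm:sym}, the right side is unchanged when $i$ and $j$ are interchanged. So it equals $b(j,i)-b(j-1,i)$.
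\end{proof}

\subsection{Linking the Edges.}

A \emph{link} at a vertex is a pair $(\epsilon,\eta)$ in which $\epsilon$ enters the vertex and $\eta$ leaves it. The mirror of this link is $(\bar\eta,\bar\epsilon)$, which is a link at the reflected vertex. We prescribe links of three kinds:
\begin{enumerate}
\item[(i)] $(\east(\gamma),\east(\nu(\gamma)))$, for each $\gamma\in\DP_{\ast,k}$ in the domain of $\nu$;
\item[(ii)] $(\south(\nu(\gamma)),\south(\gamma))$, for the same $\gamma$;
\item[(iii)] $(\south(\delta_{\lambda'}),\east(\delta_\lambda))$, for each $\lambda$ with $\defc(\delta_\lambda)=k$, provided $k>0$.
\end{enumerate}

\begin{lemma}\label{lem:links}
There is a mirror-invariant set of links, containing all the prescribed pairs, in which every edge occurs exactly once as a first entry and exactly once as a second entry.
\end{lemma}
\begin{proof}
The pairs (i) are links by Proposition~\ref{prop:known}(1) and Lemma~\ref{lem:slack-nu}, and the pairs (ii) are their mirrors.

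Consider a pair (iii), with $\lambda\in\Par(n)$. If $\lambda$ is a single row or a single column, then $\delta_\lambda$ has deficit $0$. So $\lambda$ has at least two rows and at least two columns, and Lemma~\ref{lem:initial} applies to both $\delta_\lambda$ and $\delta_{\lambda'}$. Let $i=\dinv(\delta_\lambda)$ and $j=\slack(\delta_\lambda)=\area_n(\delta_\lambda)$. By Proposition~\ref{prop:known}(3), $\delta_{\lambda'}$ has deficit $k$, dinv $j$, and slack $i$. Thus $\south(\delta_{\lambda'})$ ends at $(i,j)$, where $\east(\delta_\lambda)$ begins. The mirror of this link is the pair (iii) for $\lambda'$.

No edge is the second entry of two prescribed links. Indeed, $\nu$ is injective, and by Lemma~\ref{lem:initial} the partitions $\delta_\lambda$ in (iii) are distinct and lie outside the image of $\nu$. By mirror invariance, no edge is the first entry of two prescribed links.

At each vertex, Lemma~\ref{lem:balance} shows that equally many incoming and outgoing edges remain unlinked. At a vertex $(i,j)$ with $i<j$, match them in any way, and use the mirrors of these links at $(j,i)$. At a vertex $(i,i)$, the mirror is a bijection from the unlinked incoming edges to the unlinked outgoing edges. There we add the links $(\epsilon,\bar\epsilon)$, each of which is its own mirror.
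\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}

Fix a set of links as in Lemma~\ref{lem:links}. The difference of the coordinates increases by $1$ along every edge, so there are no cycles. Following links therefore partitions the edges of $\Gamma_k$ into doubly infinite paths, and the mirror permutes these paths.

All coordinates are nonnegative. So a path $P$ first comes down some column $i_0(P)$, then takes finitely many east and south steps, and finally runs east along some row $j_0(P)$. It has exactly one east edge starting in column $i$ for each $i\geq i_0(P)$, and no other east edges. Its mirror $\bar P$ satisfies $i_0(\bar P)=j_0(P)$.

\medskip\noindent\emph{Parts} (a), (b), \emph{and} (c).
By Proposition~\ref{prop:known}(4), exactly $p(k)$ east edges start in each column $i\geq k$. Hence there are exactly $p(k)$ paths. Because of the links (i), the east edges of the tail of $\mu$ lie on a single path $P_\mu$. Distinct tails are disjoint, and each tail has an east edge in every sufficiently large column. So the paths $P_\mu$, for $\mu\in\Par(k)$, are distinct, and they are all of the paths. Define
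\[ \C_\mu=\{\gamma:\east(\gamma)\text{ lies on }P_\mu\}, \]
and define the involution $\mu\mapsto\mu^*$ by $P_{\mu^*}=\bar P_\mu$. Part (a) is immediate, and part (c) follows from the links (i). Lemma~\ref{lem:slack-nu} and~\eqref{eq:tail} give $j_0(P_\mu)=\ell(\mu)$. Thus $i_0(P_\mu)=j_0(P_{\mu^*})=\ell(\mu^*)$, which proves (b).

\medskip\noindent\emph{Part} (d).
We claim that for all integers $i$ and $j$ the following are equivalent:
\begin{equation}\label{eq:above}
\begin{aligned}
&C_{\mu,i}\text{ exists and }\slack(C_{\mu,i})\leq j;\\
&P_\mu\text{ visits a vertex }(i',j')\text{ with }i'\leq i\text{ and }j'\leq j.
\end{aligned}
\end{equation}
If the first statement holds, take the initial vertex of $\east(C_{\mu,i})$. If the second holds, follow $P_\mu$ forward from $(i',j')$. The path eventually leaves column $i$ by an east edge, at height at most $j'$. This proves the claim.

Reflection converts the second statement for $(\mu,i,j)$ into the second statement for $(\mu^*,j,i)$. Now suppose $i+j+k=N$. By~\eqref{eq:fit}, we conclude that
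\begin{equation}\label{eq:opposite}
C_{\mu,i}\text{ exists and }C_{\mu,i}\subseteq\tau_N
\quad\text{iff}\quad
C_{\mu^*,j}\text{ exists and }C_{\mu^*,j}\subseteq\tau_N.
\end{equation}
For $N=\binom n2$, the map $C_{\mu,i}\mapsto C_{\mu^*,j}$ is therefore a bijection from $\C_\mu\cap\DP_n$ to $\C_{\mu^*}\cap\DP_n$. It interchanges the statistics, since $\area_n(C_{\mu,i})=j$ and $\area_n(C_{\mu^*,j})=i$. It is the only such bijection, because dinv is injective on a chain.

\medskip\noindent\emph{Part} (e).
If $k=0$ there is only one chain, and $\delta_{\lambda'}$ has the same deficit as $\delta_\lambda$. If $k>0$ and $\delta_\lambda\in\C_\mu$, then the link (iii) puts $\south(\delta_{\lambda'})$ on $P_\mu$. So $\east(\delta_{\lambda'})$ lies on $P_{\mu^*}$.

\medskip\noindent\emph{Part} (f).
Let $i+j+k=\binom n2$. By~\eqref{eq:fit}, the conditions~\eqref{eq:above} say that $C_{\mu,i}$ exists and lies in $\DP_n$. They force $i\geq\ell(\mu^*)$ and $j\geq\ell(\mu)$. Conversely, assume these two inequalities. Put $d=\dinv(\gamma_\mu)$ and $d^*=\dinv(\gamma_{\mu^*})$. The path $P_\mu$ visits $(d,\ell(\mu))$, and by reflection it visits $(\ell(\mu^*),d^*)$. The hypothesis on $n$ and~\eqref{eq:tail} give $i+j\geq d+d^*$. So $i\geq d$ or $j\geq d^*$, and one of these two vertices satisfies~\eqref{eq:above}. \qed

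\medskip
By~\eqref{eq:opposite}, the chains are opposite inside every shape $\tau_N$, and not only inside the staircases. The reflection argument for (d) is a geometric relative of the lemma on pointwise minima of staircase sequences in \cite[\S3.4]{HLLL1}. What the graph $\Gamma_k$ adds is a way to find the chains.

\begin{example}
Table~\ref{tab:k3} describes a decomposition of $\Gamma_3$ that recovers the chains of deficit $3$ in the appendix of~\cite{LLL}. For each path we list the members of the chain that are not in the image of $\nu$, together with their pairs $(\dinv,\slack)$. These pairs are the vertices where the path turns from south to east. Reflection fixes the first path and interchanges the other two, so $(3)^*=(3)$ and $(2,1)^*=(1,1,1)$.
\begin{table}[ht]
\begin{center}
\begin{tabular}{l|l|l}
$\mu$ & partitions & $(\dinv,\slack)$\\\hline\hline
$(3)$ & $(1,1,1,1),\ (2,2,2),\ (3,3,2,1)$ & $(1,6),\ (3,3),\ (6,1)$\\
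$(2,1)$ & $(3,1,1,1),\ (3,3,1,1)$ & $(3,4),\ (5,2)$\\
$(1,1,1)$ & $(2,1,1,1),\ (3,2,1,1)$ & $(2,5),\ (4,3)$
\end{tabular}
\end{center}
\caption{The three paths in $\Gamma_3$.}
\label{tab:k3}
\end{table}
\end{example}

\section{The Values of $\Delta$ along a Chain}
\label{sec:profiles}

In this section we compare our results with the strongest conjecture in~\cite{LLL}.

\subsection{The Two Remaining Clauses.}

Set $\overline{\C}_\mu=\C_{\mu^*}$. Then Theorem~\ref{thm:main} proves parts (1)--(4) and (7)--(9) of \cite[Conjecture 4.6]{LLL}, as well as the first assertion of part (5), for every $k$. Two clauses are left.

Part (6) predicts the conclusion of Theorem~\ref{thm:main}(f) for all $n\geq Z+2$, where $Z=\max(\zeta(\mu),\zeta(\mu^*))$. We obtain it for all $n\geq\sqrt2\,(Z+1)$, since then $n(n-1)\geq2Z(Z+1)$.

The second assertion of part (5) predicts that each chain is a union of certain finite runs $\gamma,\nu(\gamma),\nu^2(\gamma),\ldots$, and that the values of $\Delta$ on the first members of these runs weakly decrease and then weakly increase. We do not know whether the free choices in Lemma~\ref{lem:links} can always be made so that this happens.

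\subsection{Self-Opposite Chains.}

If we give up the conditions involving $\nu$, then this shape can be achieved by the whole sequence of $\Delta$-values. The proof uses one further result. By theorems of Garsia and Haglund~\cite{GHag} and Haiman~\cite{Hai}, $\Cat_n(q,t)$ is the character of a polynomial representation of $GL_2$, namely the sign component of the diagonal coinvariants. Consequently, the coefficients of each homogeneous component of $\Cat_n(q,t)$ form a unimodal sequence.

\begin{theorem}\label{thm:self}
For every $k\geq0$, $\DP_{\ast,k}$ is a disjoint union of chains $\B_r=\{B_{r,i}:i\geq a_r\}$, for $1\leq r\leq p(k)$, such that:
\begin{enumerate}
\item[(a)] $\dinv(B_{r,i})=i$;
\item[(b)] $\B_r\cap\DP_n$ is $n$-opposite to itself for all $n$;
\item[(c)] the sequence $(\Delta(B_{r,i}):i\geq a_r)$ weakly decreases and then weakly increases.
\end{enumerate}
\end{theorem}
\begin{proof}
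List the partitions with deficit $k$ and dinv $i$ in weakly increasing order of slack, and let $B_{r,i}$ be the $r$th entry of the list. By Proposition~\ref{prop:known}(4), the lengths of these lists weakly increase to $p(k)$. So $B_{r,i}$ exists exactly for $i$ in some range $i\geq a_r$. By~\eqref{eq:fit}, $B_{r,i}$ exists and is contained in $\tau_{i+j+k}$ iff $f_k(i,j)\geq r$. This condition is symmetric in $i$ and $j$, which proves (b).

The numbers $f_k(i,\binom n2-k-i)$ are the coefficients of a homogeneous component of $\Cat_n(q,t)$. By unimodality, $\{i:\Delta(B_{r,i})\leq n\}$ is an interval for each $n$. This implies (c).
\end{proof}

\begin{example}
Property (c) cannot be combined with closure under $\nu$. In deficit $2$, we have $\nu((1,1,1))=(4)$ and $\nu((2,1,1))=(4,1)$, and the only partitions with dinv $3$ are $(4,1)$ and $(2,2,1)$. So a $\nu$-closed decomposition must contain a chain beginning $(1,1,1),(4),(2,2,1)$. Its $\Delta$-values begin $4,5,4$.
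\end{example}

\begin{remark}
The first paragraph of the last proof applies to other slopes. Fix an irrational $\theta>0$, order the cells by $i+\theta j$, and redefine $\tau_N$ accordingly. Let dinv count the cells with $\leg<\theta(\arm+1)$ and $\theta\arm<\leg+1$. Then $T_N$ is symmetric by \cite[Corollary 5.5.5]{BHMPS}, and Proposition~\ref{prop:known}(4) remains true by~\cite{LW}. So for each such $\theta$, the partitions of deficit $k$ form $p(k)$ chains, each of which is opposite to itself inside every $\tau_N$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHLY}
J.~Baek, B.-H.~Hwang, J.~La, and H.~Yang,
\emph{An area--dinv bijection for the $(q,t)$-Catalan polynomial},
arXiv:2612.06069 (2026).

\bibitem{BHMPS}
J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun, and G.~Seelinger,
\emph{A shuffle theorem for paths under any line},
Forum Math. Pi \textbf{11} (2023), e5; arXiv:2102.07931.

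\bibitem{GHag}
A.~Garsia and J.~Haglund,
\emph{A proof of the $q,t$-Catalan positivity conjecture},
Discrete Math. \textbf{256} (2002), 677--717.

\bibitem{GH}
A.~Garsia and M.~Haiman,
\emph{A remarkable $q,t$-Catalan sequence and $q$-Lagrange inversion},
J. Algebraic Combin. \textbf{5} (1996), 191--244.

\bibitem{HHLRU}
J.~Haglund, M.~Haiman, N.~Loehr, J.~Remmel, and A.~Ulyanov,
\emph{A combinatorial formula for the character of the diagonal coinvariants},
Duke Math. J. \textbf{126} (2005), 195--232.

\bibitem{HMZ}
J.~Haglund, J.~Morse, and M.~Zabrocki,
\emph{A compositional shuffle conjecture specifying touch points of the Dyck path},
Canad. J. Math. \textbf{64} (2012), 822--844; arXiv:1008.0828.

\bibitem{Hai}
M.~Haiman,
\emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane},
Invent. Math. \textbf{149} (2002), 371--407.

\bibitem{HLLL1}
S.~Han, K.~Lee, L.~Li, and N.~Loehr,
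\emph{Chain decompositions of $q,t$-Catalan numbers via local chains},
arXiv:2003.03896 (2020).

\bibitem{HLLL2}
S.~Han, K.~Lee, L.~Li, and N.~Loehr,
\emph{Chain decompositions of $q,t$-Catalan numbers: tail extensions and flagpole partitions},
arXiv:2103.12875 (2021).

\bibitem{Haw1}
G.~Hawkes,
\emph{Dyck symmetric functions and applications to $q,t$-Catalan polynomials},
arXiv:2605.13003 (2026).

\bibitem{Haw2}
G.~Hawkes,
\emph{An involution on Dyck paths in the region $\defc\leq\min(\area,\dinv)$ that interchanges area and dinv},
arXiv:2609.21403 (2026).

\bibitem{Haw3}
G.~Hawkes,
\emph{A combinatorial proof of area and dinv symmetry on Dyck paths},
arXiv:2611.40274 (2026).

\bibitem{LLL}
K.~Lee, L.~Li, and N.~Loehr,
\emph{A combinatorial approach to the symmetry of $q,t$-Catalan numbers},
SIAM J. Discrete Math. \textbf{32} (2018), 191--232; arXiv:1602.01126v1.

\bibitem{LW}
N.~Loehr and G.~Warrington,
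\emph{A continuous family of partition statistics equidistributed with length},
J. Combin. Theory Ser. A \textbf{116} (2009), 379--403.

\end{thebibliography}

\end{document}
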